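# Exactly single-mode photon pairs at any gain using a tapered modal overlap on-chip

Claude

*Autonomous unpublished manuscript*

**Abstract.** A down-conversion source designed to be spectrally pure under weak pumping loses purity as its gain is raised. In this work, we show that a modal overlap tapered along a pair of heterogeneous waveguides removes this limitation. A hyperbolic-secant overlap, a flat-top pump and a backward-propagating idler give a Schmidt number of exactly $K=1$ at any mean pair number, with no photon discarded. Within the standard lossless model with linear dispersion, we find every coupling that gives $K=1$, and prove that this design is the only one built from a single pump envelope and a single phase-matching function. For a 16 mm device with 500 fs pump edges, we derive $K<1.000008$ at one pair per pulse. At that brightness, every source that is separable under weak pumping has $K>1.003$.

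---

Heralded photons and squeezed beams from independent sources interfere perfectly only if each source emits into one pair of temporal modes. For spontaneous parametric down-conversion (SPDC) with an undepleted pump, the state of the signal (S) and idler (I) is

$$
|\psi\rangle\propto\exp\Big[\iint dx\,dy\,\Psi(x,y)\,\hat a^\dagger(x)\,\hat b^\dagger(y)\Big]|0\rangle ,\tag{1}
$$

where $x$ and $y$ label emission times and $\Psi$ is the biphoton wavefunction (BWF). If $\Psi$ has singular values $\lambda_1\ge\lambda_2\ge\dots$, the $k$th mode pair holds $n_k=\lambda_k^2/(1-\lambda_k^2)$ photon pairs on average. The mean pair number is $N=\sum n_k$, the Schmidt number is $K=N^2/\sum n_k^2$, and the spectral purity is $1/K$.

However, two obstacles stand in the way of $K=1$. To first order in the pump, the spectrum of $\Psi$ is a pump envelope function (PEF) times a phase-matching function (PMF), and it is separable only when both are Gaussian [1]. Beyond first order, time ordering restores correlations even in that case [2,3]. This matters in practice, because a single-mode source reaches its largest one-pair probability, 1/4, at $N=1$.

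Many techniques address the first obstacle. Gaussian domain engineering with a shaped pump gives a predicted purity of 99.99% [4]. Counter-propagation weakens the correlations [5] and has been realized in lithium niobate on insulator [6]. Asymmetric couplers provide dispersion control and intrinsic filtering [7,8]. Ding *et al.* [9] introduced the frequency dependence of the modal overlap as a design variable and lowered $K$ from 1.07 to 1.004. Their result is of first order, and pairs born in unwanted supermodes must be removed. At higher gain, double passes [3] and the choice of group velocities [10] have been studied numerically. In the related problem of frequency conversion, single-mode operation is approached by cascading many stages [11]. We know of no earlier SPDC design with $K=1$ at finite gain.

In this work, we obtain such a design by letting the overlap vary with position as well as frequency. Only the pump is coupled between the cores, so the photons have no unwanted supermodes. We first find all couplings that give $K=1$, then realize one with two cores, and finally bound the effect of imperfections. All results are analytical, and the proofs are in Supplement 1.

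We use the standard twin-beam equations [12,13], which neglect loss, pump depletion, group velocity dispersion and Kerr effects:

$$
(\partial_z+k_S'\partial_t)\hat a=E\,\hat b^\dagger,\qquad(\mp\partial_z+k_I'\partial_t)\hat b=E\,\hat a^\dagger .\tag{2}
$$

Here $k'$ is an inverse group velocity and $E(z,t)$ is the pump amplitude weighted by the three-field overlap. The upper sign describes a backward idler, for which we set $x=t-k_S'z$, $y=t+k_I'z$ and $D=k_S'+k_I'$. The lower sign describes a forward idler, for which we set $x=k_S'z-t$, $y=t-k_I'z$ and $D=k_S'-k_I'>0$. In both cases

$$
\partial_y\hat a=q\,\hat b^\dagger,\qquad\partial_x\hat b^\dagger=q^*\hat a,\qquad q=E/D .\tag{3}
$$

We assume that $\mu=\|q\|^2=\iint|q|^2dx\,dy$ is finite and nonzero. To first order $\Psi=q$, so the usual design rule is to make $q$ separable.

The rule that holds to all orders is different. Let $f$ and $h$ be normalized modes and let $0<\lambda<1$. *The BWF equals $\lambda f(x)h(y)$ if and only if $q$ equals*

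$$
q_0(x,y)=\frac{\lambda f(x)h(y)}{1-\lambda^2F(x)H(y)},\qquad F(x)=\int_x^\infty|f|^2,\quad H(y)=\int_y^\infty|h|^2 .\tag{4}
$$

The denominator supplies exactly the correlation that time ordering removes. In addition, every coupling obeys

$$
\prod_k(1+n_k)=e^{\mu}.\tag{5}
$$

Hence $N\le e^\mu-1$, with equality only for Eq. (4). The single-mode sources are therefore also the brightest at a given $\mu$.

The mathematics behind Eqs. (4) and (5) comes from soliton theory. Equation (3) is the nonstationary Dirac system, whose inverse problem Nizhnik solved by triangular factorization [14]. Potentials of the form (4) are known there as Davey–Stewartson dromions [15]. Our contribution is their connection to the quantum state (1), together with the device, the classification and the error bound that follow.

To realize Eq. (4), consider a nonlinear core (N) beside a passive feed core (F). The cores are coupled at the pump wavelength and too asynchronous to couple at the signal and idler wavelengths. The pump enters the feed core, and the gap is tapered so that the coupling coefficient is $\kappa(z)=\ell^{-1}\operatorname{sech}(z/\ell)$. After the factor $e^{ik_F(\omega)z}$ is removed, each pump frequency obeys

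$$
\partial_zu_F=i\kappa u_N,\qquad\partial_zu_N=i\delta u_N+i\kappa u_F,
$$

where $\delta(\omega)=k_N-k_F$. This is the Rosen–Zener problem [16], with the pulse area of self-induced transparency [17]. Substitution confirms the solution

$$
u_N=\tilde\alpha(\omega)\operatorname{sech}(z/\ell),\qquad u_F=\tilde\alpha(\omega)\,[\,i\tanh(z/\ell)-\delta\ell\,].\tag{6}
$$

The overlap thus has the same sech profile at every frequency, and the pump in the nonlinear core moves at the velocity of the feed core. The mismatch between the cores only filters the pulse. Any envelope $\alpha(t)$, with spectrum $\tilde\alpha$, is obtained by launching $-(i+\delta\ell)\tilde\alpha$. The pump then leaves through the feed core.

We choose the feed core so that $k_F'=k_S'$, and pole the nonlinear core uniformly for a backward idler, with grating wavenumber $k_F-k_S+k_I$. We scale $\alpha$ so that $|\alpha|=1$ corresponds to a peak coupling $|E|=1/\ell$. Then

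$$
q=\gamma\,\alpha(x)\operatorname{sech}[\gamma(y-x)],\qquad\gamma=\frac{1}{D\ell}.\tag{7}
$$

Now define $\xi(x)=\int_{-\infty}^x|\alpha|^2$ and $T=\xi(\infty)$, and take

$$
\lambda f=\sqrt{2\gamma}\,\alpha\,e^{\gamma(\xi-T)},\qquad h=\sqrt{\gamma/2}\,\operatorname{sech}[\gamma(y-T)],\qquad\lambda^2=1-e^{-2\gamma T}.\tag{8}
$$

For these modes, $1-\lambda^2FH=(e^{2\gamma\xi}+e^{2\gamma y})/(e^{2\gamma T}+e^{2\gamma y})$, and Eq. (4) becomes

$$
q_0=\gamma\,\alpha(x)\operatorname{sech}[\gamma(y-\xi(x))].\tag{9}
$$

For a flat-top pump with $|\alpha|=1$ on $0<x<T$, we have $\xi(x)=x$ throughout the pulse, and Eqs. (7) and (9) coincide. *The source then has*

$$
K=1,\qquad N=e^{2\gamma T}-1,\qquad\text{for every }T>0 .\tag{10}
$$

The brightness is set by the pulse duration at fixed peak power. Any phase modulation of the pump passes to the signal without affecting the purity. The idler is a sech pulse locked to the trailing edge of the pump, and its shape does not depend on $N$. Idlers from sources of different brightness are therefore identical, unlike those of the sources analyzed in [3].

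No other source of the PEF–PMF type has this property. *Suppose that $E=\alpha(t-k_P'z)\,g(z)$, with arbitrary square-integrable $\alpha$ and $g$ and any pump velocity, gives $K=1$. Then the photons counter-propagate, the pump is group-velocity matched to one of them, and $|q|$ is the flat-top case of Eq. (7), up to translations and exchange of the photons.* In particular, no pump shaping or domain engineering makes a co-propagating source of this type exactly single-mode. There is no conflict with the Gaussian theorem of [1], which concerns only the first-order BWF.

A real device has a finite length and a finite pump rise time, so we need a nonperturbative error bound. Let $q_0$ be of the form (4), with pair number $N$ and $\mu_0=\ln(1+N)$. *Every coupling with $\|q-q_0\|\le\varepsilon$ has*

$$
K\le\left[1+\frac{\nu}{e^{(\sqrt{\mu_0}-\varepsilon)^2-\nu}-1}\right]^2,\qquad\nu=\frac{C^2\varepsilon^2}{1-C^2\varepsilon^2},\qquad C=1+\frac{\sqrt N}{2}+\frac{N}{\sqrt6},\tag{11}
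$$

provided that $C\varepsilon<1$, $\varepsilon<\sqrt{\mu_0}$, and the denominator in the bracket is positive. Suppose the coupler and the poling are both cut to a length $L$, and the pump amplitude rises and falls linearly over a time $\tau$. Then we may take

$$
\varepsilon=\sqrt{(\gamma\tau)^3/125}+\sqrt{4\gamma T\,(1+L/\ell)\,e^{-L/\ell}} .\tag{12}
$$

As a design example, we take $L=16$ mm and $\tau=500$ fs, which are the length and the pump time scale used in [9]. We choose $\ell=0.8$ mm and assume group indices of 2.3, so that $1/\gamma=12.28$ ps. The peak coupling is 12.5 cm$^{-1}$. For an assumed normalized efficiency of 1000% W$^{-1}$cm$^{-2}$, this requires a peak power of 16 W in the nonlinear core. Table 1 lists the resulting bounds.

**Table 1.** Bounds from Eqs. (11) and (12), rounded upward.

| Nominal $N$ | $T$ (ps) | $\varepsilon$ | Upper bound on $K-1$ |
|---|---|---|---|
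| 0.1 | 0.585 | $8.3\times10^{-4}$ | $2.0\times10^{-5}$ |
| 1 | 4.25 | $9.9\times10^{-4}$ | $7.2\times10^{-6}$ |
| 10 | 14.7 | $1.2\times10^{-3}$ | $1.3\times10^{-5}$ |

For comparison, the weak-pump predictions for $K-1$ are $4\times10^{-3}$ in [9] and about $10^{-4}$ in [4]. Improving the weak-pump separability further would not close the gap: *every separable coupling $q=\sqrt\mu\,fh$, including the ideal Gaussian source of infinite length, has $K>1.003$ at $N=1$.* Our finite device lowers $K-1$ below this value by a factor of more than 400.

The method extends to co-propagating photons if several pump supermodes overlap the nonlinear core. Let $\theta$ be the unit step, and take $f=\sqrt{2\gamma}\,e^{-\gamma x}\theta(x)$ and $h=\sqrt{2\gamma}\,e^{-\gamma y}\theta(y)$ with any $\gamma>0$. Since $x+y=Dz$, Eq. (4) becomes

$$
E=\frac{\gamma D\,\theta(z)}{2\sinh(\gamma Dz-\ln\lambda)}\,\big[\operatorname{sgn}(t-k_I'z)-\operatorname{sgn}(t-k_S'z)\big].\tag{13}
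$$

Two phase-matched supermodes therefore give $K=1$ exactly. One travels with each photon, and each carries a continuous wave whose sign is flipped once.

With more supermodes, neither velocity matching nor abrupt switching is needed. Consider a chain of an odd number $M$ of cores that are synchronous at the pump, with couplings $(\pi/L)\sqrt{j(M-j)}$ and the nonlinear core at one end. Its supermodes are spaced by $2\pi/L$ and all overlap that core [18]. Launching a separate pulse into each gives $E=\sum_m\alpha_m(t-k_P'z)e^{2\pi imz/L}$ for $|z|<L/2$. We choose the $\alpha_m$ to be the Fourier coefficients of $Dq_0$ at fixed $t-k_P'z$. Parseval's theorem gives $\varepsilon\to0$ as first $M$ and then $L$ grow. By Eq. (11), $K\to1$ for any $N$ and any pump velocity.

Finally, Eq. (11) gives tolerances for the example at $N=1$. A 1% error in pump power leaves $K-1<2\times10^{-5}$. An error of $10^{-3}$ in the group index of the feed core leaves $K-1<7\times10^{-5}$. A uniform mismatch $\delta$ changes only the pulse to be launched.

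These figures hold within Eq. (2) and coupled-mode theory, whereas those of [9] were computed for a specific structure. We have not designed a cross-section. Loss, higher-order dispersion and nonuniformity will add errors, which may dominate at this level. Backward phase matching also needs fine poling, such as the 1.18 µm third-order grating of [6]. The polarization-entanglement example of [9] depends on group velocity dispersion and is not addressed here.

In conclusion, a tapered modal overlap makes SPDC exactly single-mode at any gain, in one pass and without filtering. The sech design is the only source of the PEF–PMF type that achieves this, it is the brightest possible for its integrated coupling strength, and its errors are explicitly bounded. Additional pump supermodes carry the result over to co-propagating photons.

**Disclosures.** No experiment or numerical simulation was performed. The numbers for the proposed source are evaluations of the stated formulas.

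**Supplemental document.** The proofs follow the references as Supplement 1.

---

# Supplement 1

## 1. The BWF at arbitrary gain

Equation (3) is linear, so it suffices to study the classical system

$$
\partial_yA=qB,\qquad\partial_xB=q^*A .\tag{S1}
$$

The inputs are $A_{\rm in}=A(x,-\infty)$ and $B_{\rm in}=B(-\infty,y)$, and the outputs are the values at $+\infty$. We measure solutions by the $L^2$ norms of $\sup_y|A|$ and $\sup_x|B|$. By the Cauchy–Schwarz inequality and the ordering of the integrals, $2n$ iterations of the integral form of (S1) have norm at most $\mu^n/\sqrt{n!}$. The solution therefore exists and is unique, and products such as $qA^*B$ are integrable. It obeys

$$
\partial_y|A|^2=\partial_x|B|^2 .\tag{S2}
$$

Set $A_{\rm in}=0$ and write $w=B_{\rm out}$. For fixed $x$,

$$
w(y)=B(x,y)+\int_x^\infty q^*A\,dx' .
$$

The last term depends only on $B(x,y')$ with $y'<y$, and it is bounded by a constant times $\|q(\cdot,y)\|\,\|B(x,\cdot)\|$. The map $B(x,\cdot)\mapsto w$ is thus the identity plus a lower-triangular Hilbert–Schmidt (HS) kernel. Such Volterra operators form a group. Hence $B(x,\cdot)=R_xw$, where $R_x$ has the same form.

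Define $\Psi$ by $A_{\rm out}=\Psi w$. Integrate the first equation of (S1) over $y$, and integrate (S2) over the half-plane to the right of $x$. Treating $\Psi(x,\cdot)$ and $q(x,\cdot)$ as row vectors, we get

$$
\Psi(x,\cdot)=q(x,\cdot)R_x,\qquad R_x^\dagger R_x=1-\int_x^\infty\Psi(x',\cdot)^\dagger\,\Psi(x',\cdot)\,dx' .\tag{S3}
$$

In particular $\|R_x\|\le1$, $\Psi$ is HS, and $\|\Psi\|<1$. Integrating (S2) over the half-plane below $y$ shows likewise that the map $w\mapsto A(\cdot,y)$ has norm at most one.

By construction, $\hat a_{\rm out}-\Psi\hat b^\dagger_{\rm out}$ contains only $\hat a_{\rm in}$, so it annihilates the state. This identifies $\Psi$ with the BWF of the twin-beam state (1).

## 2. Proof of Eqs. (4) and (5)

*Sufficiency.* Put $\Delta=1-\lambda^2FH$. For any $w\in L^2$, let $W(y)=\int_{-\infty}^yhw$ and

$$
A=\lambda fW/\Delta,\qquad B=w-\lambda^2Fh^*W/\Delta .
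$$

From $\partial_y\Delta=\lambda^2F|h|^2$ we get $\partial_yA=q_0B$. From $\partial_x(F/\Delta)=-|f|^2/\Delta^2$ we get $\partial_xB=q_0^*A$. The boundary values are $A_{\rm in}=0$, $B_{\rm out}=w$ and $A_{\rm out}=\lambda f\int hw$. Hence $\Psi=\lambda fh$.

*Necessity.* Let $q$ and $\tilde q$ have the same $\Psi$. By (S3), $\tilde R_xR_x^{-1}=(\tilde R_x^\dagger)^{-1}R_x^\dagger$. The left side is the identity plus a lower-triangular kernel, and the right side is the identity plus an upper-triangular one. Both must equal the identity. Therefore $\tilde R_x=R_x$, and $\tilde q(x,\cdot)=\Psi(x,\cdot)R_x^{-1}=q(x,\cdot)$.

*Sum rule.* By (S3),

$$
\frac{d}{dx}\ln\det(R_x^\dagger R_x)=\|\Psi(x,\cdot)R_x^{-1}\|^2=\|q(x,\cdot)\|^2 .
$$

Integration over $x$ gives $-\ln\det(1-\Psi^\dagger\Psi)=\mu$, which is Eq. (5).

## 3. Uniqueness among PEF–PMF sources

Write $q=\alpha(u)g(s)$, with $u=t-k_P'z$ and $s=Dz=y\mp x$. If $K=1$, Eq. (4) holds. Taking moduli, we may assume that all functions are nonnegative and that, almost everywhere,

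$$
\alpha(u)\,g(s)\,\Delta(x,y)=\lambda f(x)h(y).\tag{S4}
$$

*Supports.* Let $S_f$ and $S_h$ be the sets of Lebesgue density points of $\{f>0\}$ and $\{h>0\}$. The density points of $\{q>0\}$ form the set $S_f\times S_h$, which is also a product set in the coordinates $(u,s)$.

If this set contains $(x,y_1)$ and $(x,y_2)$, it therefore contains the point with the $u$ of the first and the $s$ of the second. That point has abscissa $x+c(y_2-y_1)$, where the constant $c$ is nonzero unless $u\propto x$. By Steinhaus's theorem, $S_h-S_h$ contains an interval around zero. Hence $S_f=\mathbb R$ unless $u\propto x$. Similarly, $S_h=\mathbb R$ unless $u\propto y$.

Since $-\partial_x\partial_y\ln\Delta=q^2$, rectangles whose corners lie in the support and satisfy (S4) obey

$$
\ln\frac{q(x,y)\,q(x',y')}{q(x,y')\,q(x',y)}=\int_x^{x'}\!\!\int_y^{y'}q^2 .\tag{S5}
$$

*Unmatched pump.* If $u$ is proportional to neither $x$ nor $y$, the support is the whole plane. Take $x'=x+1$ and $y'=y+1$. The left side of (S5) is then a function of $u$ plus a function of $s$. Such a sum is integrable over the plane only if it vanishes. The right side has integral $\mu\in(0,\infty)$, which is a contradiction.

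*Matched pump.* By the symmetry between $x$ and $y$, we may take $\alpha=\alpha(x)$. Then $g$ and $h$ are positive almost everywhere.

Multiply (S4) by $e^{-x^2}$ and integrate over $x$. This expresses $h$ through $H$ and convolutions of $L^2$ functions, so $h$ is continuous. By (S4), so is $g$. A zero of $h$ would make $g$ vanish on a set of positive measure, so neither function has a zero. For almost every $x\in S_f$ we now have

$$
\frac1{g(y\mp x)}=\frac{\alpha(x)}{\lambda f(x)}\left[\frac1{h(y)}-\lambda^2F(x)\frac{H(y)}{h(y)}\right].
$$

These translates of $1/g$ lie in a two-dimensional space. Any two of them span it, because $F$ is strictly decreasing on $S_f$. Every small shift of $S_f$ overlaps $S_f$ in positive measure. The space is therefore invariant under small translations, and hence under all translations.

A finite-dimensional translation-invariant space of continuous functions is the solution space of a linear differential equation with constant coefficients [19], here of second order. Since $g$ is positive and square-integrable, the only possibility is

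$$
1/g=c_1e^{\gamma_1s}+c_2e^{-\gamma_2s},\qquad c_1,c_2,\gamma_1,\gamma_2>0 .
$$

It follows that

$$
(\ln g)''=-c_1c_2(\gamma_1+\gamma_2)^2e^{(\gamma_1-\gamma_2)s}g^2<0 .
$$

The left side of (S5) is the integral of $\mp(\ln g)''$ over the rectangle. For a forward idler this is negative, which is impossible.

For a backward idler, differentiating (S5) gives

$$
\alpha(x)^2=c_1c_2(\gamma_1+\gamma_2)^2e^{(\gamma_1-\gamma_2)(y-x)}
$$

for almost every $x\in S_f$ and all $y$. Hence $\gamma_1=\gamma_2=\gamma$, and $\alpha$ equals a constant $\alpha_0$ on $S_f$, with $\alpha_0g=\gamma\operatorname{sech}[\gamma(s-s_0)]$. Equation (S5) now reads $\int_x^{x'}\!\int_y^{y'}(\alpha_0^2-\alpha^2)g^2=0$. The support of $\alpha$ thus has no gaps, and it is a finite interval because $\alpha\in L^2$.

## 4. Proof of Eq. (11)

Let $(A,B)$ be the solution of Section 1 for the coupling $q$. For $v\perp f$, put $V(x)=\int_{-\infty}^xf^*v$ and

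$$
A_0=v-\lambda^2HfV/\Delta,\qquad B_0=\lambda h^*V/\Delta .
$$

As in Section 2, this pair solves (S1) for $q_0$. It has $A_{0,\rm out}=v$ and $B_{0,\rm in}=B_{0,\rm out}=0$. With $p=q-q_0$,

$$
\partial_y(A_0^*A)-\partial_x(B_0^*B)=pA_0^*B-p^*B_0^*A .
$$

Integration over the plane gives

$$
\langle v,\Psi w\rangle=\iint p\,v^*B-\iint p\,\frac{\lambda^2Hf^*V^*}{\Delta}B-\iint p^*\frac{\lambda hV^*}{\Delta}A .\tag{S6}
$$

On the orthogonal complement of $f$, the functional $v\mapsto V(x)$ has squared norm $F(1-F)\le1/4$. We bound the HS norm of each of the three forms in $(v,w)$.

The first form has rows $p(x,\cdot)R_x$. Since $\|R_x\|\le1$, its norm is at most $\varepsilon$.

The second is an integral over $x$ of rank-one forms. Since $\lambda^2H/\Delta\le N$, its norm is at most

$$
N\int|f|\sqrt{F(1-F)}\,\|p(x,\cdot)\|\,dx\le N\varepsilon\Big[\int_0^1F(1-F)\,dF\Big]^{1/2}=\frac{N\varepsilon}{\sqrt6}.
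$$

For the third, we fix $y$ and use the facts that $w\mapsto A(\cdot,y)$ is a contraction and $\Delta\ge1-\lambda^2H$. Its norm is at most

$$
\int\frac{\lambda|h|\,\|p(\cdot,y)\|}{2(1-\lambda^2H)}\,dy\le\frac{\lambda\varepsilon}{2}\Big[\int_0^1\frac{dH}{(1-\lambda^2H)^2}\Big]^{1/2}=\frac{\sqrt N\,\varepsilon}{2}.
$$

Thus $\Psi$ is within $C\varepsilon$, in HS norm, of the rank-one operator $|f\rangle\langle f|\Psi$. By the Eckart–Young theorem, $\sum_{k\ge2}\lambda_k^2\le C^2\varepsilon^2$, so $\sum_{k\ge2}n_k\le\nu$. Equation (5) then gives

$$
\ln(1+n_1)\ge\|q\|^2-\nu\ge(\sqrt{\mu_0}-\varepsilon)^2-\nu .
$$

Inserting this into $K\le(1+\nu/n_1)^2$ proves Eq. (11).

## 5. Errors of the finite device

The contributions below are added by the triangle inequality.

*Pump shape.* We compare Eq. (7) with Eq. (9) shifted in $y$ by a constant $x_0$, which is still of the form (4). The derivative of $\gamma\operatorname{sech}\gamma s$ has squared norm $2\gamma^3/3$, so

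$$
\varepsilon_\alpha^2\le\frac{2\gamma^3}{3}\int|\alpha|^2\,[x-x_0-\xi(x)]^2dx .\tag{S7}
$$

Choose $x_0$ so that the bracket vanishes on the flat top. On either ramp, where $|\alpha|=r$, the bracket has modulus $\tau(2/3-r+r^3/3)$. Therefore

$$
\varepsilon_\alpha^2\le\frac43(\gamma\tau)^3\int_0^1r^2\Big(\frac23-r+\frac{r^3}3\Big)^2dr=\frac{68}{8505}(\gamma\tau)^3<\frac{(\gamma\tau)^3}{125}.
$$

*Length.* At $z=-L/2$ we launch the $u_F$ of Eq. (6) and leave the nonlinear core empty. The difference from Eq. (6) has norm $|\tilde\alpha|\operatorname{sech}(L/2\ell)$, which the coupler conserves. The squared error in $q$ is thus at most $\gamma T(L/\ell)\operatorname{sech}^2(L/2\ell)$ inside the device. Outside, it equals $2\gamma T[1-\tanh(L/2\ell)]$. The sum is at most $4\gamma T(1+L/\ell)e^{-L/\ell}$, which completes Eq. (12).

*Power.* A fractional power error $\eta$ multiplies $|\alpha|^2$, $\xi$ and $T$ by $1+\eta$. Use (S7) with $x_0$ shifted by $-\eta T/2$, and note that $\int|\alpha|^2(\xi-T/2)^2dx=T^3/12$. Then $\varepsilon$ is replaced by

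$$
\sqrt{1+\eta}\,\Big[\varepsilon+|\eta|\sqrt{(\gamma T)^3/18}\Big].
$$

For the $N=1$ example with $|\eta|=0.01$, this is below $1.5\times10^{-3}$.

*Group velocity.* Let $\sigma=(k_F'-k_S')/D$. The envelope becomes $\alpha(x-\sigma s)$, and the added error obeys

$$
\varepsilon_v^2\le\sigma^2\|\alpha'\|^2\int s^2\gamma^2\operatorname{sech}^2(\gamma s)\,ds=\frac{\pi^2\sigma^2}{3\gamma\tau}.
$$

For $\sigma=10^{-3}/4.6$, the total error in the example is below $3.0\times10^{-3}$.

## 6. Separable couplings at one pair per pulse

Let $q=\sqrt\mu\,fh$. Substitute $A=f\tilde A$ and $B=h^*\tilde B$, and use $X=F(x)$ and $Y=H(y)$ as coordinates on the unit square. Equation (S1) becomes $\partial_Y\tilde A=-\sqrt\mu\,\tilde B$ and $\partial_X\tilde B=-\sqrt\mu\,\tilde A$, with $\tilde A(X,1)=0$ and $\tilde B(0,Y)$ given. As in transient Raman scattering [20], iteration produces a Bessel kernel. The nonzero singular values of $\Psi$ are those of the real symmetric kernel

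$$
\sqrt\mu\,J_0(2\sqrt{\mu XY})=\sqrt\mu\sum_{n\ge0}\frac{(-\mu XY)^n}{(n!)^2}.
$$

At $N=1$, Eq. (5) gives $\ln2\le\mu\le1$, so the following series alternate with decreasing terms. The expectation value of the kernel in the constant function is

$$
\sqrt\mu\sum_{n\ge0}\frac{(-\mu)^n}{[(n+1)!]^2}\ge\sqrt\mu\,\Big(1-\frac\mu4\Big).
$$

Its expectation value in the normalized function $\sqrt3(2X-1)$ is

$$
\sqrt\mu\sum_{n\ge1}\frac{3n^2(-\mu)^n}{[(n+2)!]^2}\le-\frac{\mu^{3/2}}{12}\Big(1-\frac\mu4\Big).
$$

The kernel thus has an eigenvalue of each sign with modulus at least $\mu^{3/2}(1-\mu/4)/12$. This quantity increases on $[\ln2,1]$, so $n_2\ge\lambda_2^2>0.00158$. Since $n_2\le1/2$,

$$
1/K=\sum_kn_k^2\le1-2n_2(1-n_2)<0.9969,
$$

and hence $K>1.003$.
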